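# A short proof of the local equation for interacting diffusions on unimodular Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker, Ramanan and Wu proved that, for diffusions interacting on a unimodular Galton–Watson tree, the law of the root and its neighbours is the unique solution of an autonomous "local equation". We give a short proof of the full theorem. We build the infinite system by attaching conditionally independent branches to a driftless root and then switching on the root's drift. No Markov random field theory, convergence of conditional expectations or mass transport is needed. The proof also removes the assumption that the degree has a finite second moment.

## 1. Introduction

### Previous work

The theorem is due to Lacker, Ramanan and Wu [1, Theorem 3.12]. Their proof occupies Sections 4–7 and Appendices A–C of [1], and rests on two properties of the infinite system.

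- **Conditional independence** [1, Proposition 3.17]. A second-order Markov random field property is proved on finite truncations of the tree. It is carried to the limit by a theorem on weak convergence of conditional expectations.
- **A re-rooting identity** [1, Proposition 3.18]. This uses conditional exchangeability, preservation of unimodularity by the dynamics, and the mass-transport principle.

For uniqueness they rebuild the infinite system from a local solution, using the re-rooting identity again. Their second uniqueness proof, by relative entropy, requires a bounded drift and all exponential moments of the degree.

Hu, Ramanan and Salkeld [2] treat additive Gaussian noise on regular trees and extend the entropy argument there. A discrete-time analogue is proved in [3]. Both use the Markov random field property. I know of no proof of the full theorem other than that of [1].

### What is new

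We prove the theorem under Assumption A of [1], with only a first moment on the degree, and without either proposition above. There are three observations.

1. Let the root move without drift, attach independent branches driven by its path, and then switch on its drift. The Girsanov density involves only the root and its neighbours, so it does not change conditional expectations given their paths. The conditional independence we need therefore holds by construction.
2. The weight in the local equation reduces to the degree of the root. Under this weight the tree consists of two i.i.d. trees joined by an edge. Exchanging them is the only symmetry required.
3. For any local solution, computing the law of one edge in two ways gives a fixed-point identity. This identity is exactly the consistency condition for extending the solution to the whole tree.

Sections 4 and 5 contain the argument. It uses five routine lemmas about weak solutions, stated in Section 3 and proved in Section 6. No result of [1] is used.

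### Borrowed ideas

Branches driven by an imposed history come from the dynamic cavity method. See Kanoria and Montanari [4] in discrete time, and Metz and Pérez Castillo [5] for a formal path-integral treatment of diffusions. The gluing is modelled on Yamada and Watanabe [6], and Lemma 1 uses the change-of-measure argument behind the Jacod–Yor theorem [7].

That uniqueness can yield a global Markov property is familiar for Gibbs measures [8]. Ganguly and Ramanan [9] prove Markov properties of jump processes directly on infinite graphs. The strategy of proving uniqueness by rebuilding the infinite system, and the product density (5.3), are from [1]. What is simplified in that part is the proof of consistency.

## 2. The theorem

Let $\mathbb V=\{o\}\cup\bigcup_{n\ge1}\mathbb N^n$ be the Ulam–Harris labels, with root $o$, and let $\mathbb V_1=\{o\}\cup\mathbb N$. Write $|v|$ for the generation of $v$ and $v^-$ for its parent. A *tree* is a subset of $\mathbb V$ that contains $o$, is closed under taking parents, and in which the children of each $v$ are $v1,\dots,vc_v$ for some finite $c_v\ge0$. We write $N_v$ for the set of neighbours of $v$ in the tree, and $\kappa=c_o$.

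Let $\rho$ be a law on $\{0,1,\dots\}$ with mean $m\in(0,\infty)$, and put $\hat\rho(j)=(j+1)\rho(j+1)/m$. In a $\mathrm{UGW}(\rho)$ tree the offspring numbers are independent, with law $\rho$ at the root and $\hat\rho$ elsewhere.

For $x\in\mathcal C=C(\mathbb R_+;\mathbb R^d)$, let $x[t]$ be the path up to time $t$ and $\|x\|_t=\sup_{s\le t}|x(s)|$. On a tree $\mathcal T$ consider

$$
dX_v(t)=1_{\{v\in\mathcal T\}}\big(b_v(t)\,dt+\sigma(t,X_v)\,dW_v(t)\big),\qquad v\in\mathbb V, \tag{2.1}
$$

where $b_v(t)=b(t,X_v,X_{N_v})$ for $v\in\mathcal T$ and $b_v=0$ otherwise. The $W_v$ are independent Brownian motions. The tree is known at time $0$ and is independent of the initial values and the noise.

**Assumption A** (as in [1]).

- **(A1)** The drift $b(t,x,(y_u)_{u\in A})$ is defined for finite, possibly empty, unordered families of paths. It is continuous and non-anticipative. For $t\le T$,
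$$|b(t,x,(y_u)_{u\in A})|\le C_T\Big(1+\|x\|_t+\frac1{|A|}\sum_{u\in A}\|y_u\|_t\Big),$$
where an empty average is $0$.
- **(A2)** The matrix $\sigma(t,x)$ is continuous, non-anticipative and bounded, with bounded inverse. The equation $dZ=\sigma(t,Z)\,dW$, $Z(0)\sim\lambda_0$, has a weak solution that is unique in law. We call this law $\mu$.
- **(A3)** The $X_v(0)$ are i.i.d. with law $\lambda_0$, which has a finite second moment.
- **(A4)** On each deterministic tree, (2.1) has a weak solution that is unique in law.

**The local equation** [1, Definition 3.9]. A weak solution lives on a filtered probability space carrying four independent objects: $\kappa\sim\rho$, $\hat C\sim\hat\rho$, i.i.d. initial values $(Y_v(0))_{v\in\mathbb V_1}$ with law $\lambda_0$, and independent Brownian motions $(B_v)_{v\in\mathbb V_1}$ of the filtration. The first three are $\mathcal F_0$-measurable. The solution consists of continuous adapted processes $(Y_v)_{v\in\mathbb V_1}$ and a progressively measurable $\gamma:\mathbb R_+\times\mathcal C^2\to\mathbb R^d$ satisfying (L1)–(L3) below. Here $b_o(t)=b(t,Y_o,(Y_1,\dots,Y_\kappa))$.

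**(L1)** For all $k\in\mathbb N$,
$$
dY_o=b_o(t)\,dt+\sigma(t,Y_o)\,dB_o,\qquad 
dY_k=1_{\{k\le\kappa\}}\big(\gamma_t(Y_k,Y_o)\,dt+\sigma(t,Y_k)\,dB_k\big).
$$

**(L2)** On $\{\kappa=0\}$ we have $\gamma_t(Y_o,Y_1)=b(t,Y_o,\varnothing)$, and on $\{\kappa\ge1\}$,
$$
\gamma_t(Y_o,Y_1)=\frac{E\big[\frac{\kappa}{1+\hat C}\,b_o(t)\,\big|\,Y_o[t],Y_1[t]\big]}{E\big[\frac{\kappa}{1+\hat C}\,\big|\,Y_o[t],Y_1[t]\big]}.
$$

**(L3)** For all $T$ and $k$, the integral $\int_0^T(|\gamma_t(x,y)|^2+|\gamma_t(y,x)|^2)\,dt$ is finite for $\mu\otimes\mu$-a.e. $(x,y)$. It is also finite at $(x,y)=(Y_o,Y_k)$, a.s. on $\{k\le\kappa\}$.

Identities such as (L2) are always meant a.s., for a.e. $t$. In [1] the first part of (L3) is phrased using a pair of driftless particles, whose law is $\mu\otimes\mu$ by Lemma 1(c) below.

> **Theorem.** Let Assumption A hold, and let $\rho$ have finite nonzero mean. If $X$ solves (2.1) on a $\mathrm{UGW}(\rho)$ tree, then $(X_v)_{v\in\mathbb V_1}$ has the law of a weak solution of the local equation. Every weak solution of the local equation has this law on $\mathcal C^{\mathbb V_1}$.

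For a probability $P$ under which $\kappa\sim\rho$, define
$$dP^e=\frac{\kappa}{m}\,dP.$$
Under $P^e$ we have $\kappa-1\sim\hat\rho$. If $\hat C$ is independent of $(\kappa,Y)$, it cancels in (L2). By Bayes' formula, the condition on $\{\kappa\ge1\}$ is then equivalent to

$$
\gamma_t(Y_o,Y_1)=E^{P^e}\big[b_o(t)\,\big|\,Y_o[t],Y_1[t]\big]\qquad P^e\text{-a.s.} \tag{2.2}
$$

We will see that this independence holds for every solution.

## 3. Routine tools

Put $a=\sigma\sigma^\top$. Let $I$ be an $\mathcal F_0$-measurable random subset of a countable set of labels. A family $X=(X_v)$ of continuous adapted processes is a **system on $I$ with drifts $\beta_v$** if:

- the $X_v(0)$ are i.i.d. with law $\lambda_0$, independently of $I$;
- with the convention $\beta_v=0$ for $v\notin I$, the processes $M_v=X_v-X_v(0)-\int_0^\cdot\beta_v\,ds$ are local martingales with
$$\langle M_u,M_v\rangle=1_{\{u=v\in I\}}\int_0^\cdot a(s,X_v)\,ds.$$

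Since $a$ is bounded, the $M_v$ are martingales with all moments. By Lévy's theorem, a system is the same thing as a weak solution of the corresponding equations: take $W_v=\int\sigma^{-1}dM_v$ for $v\in I$, and new independent Brownian motions otherwise. Conditioning on the tree and using (A4) gives:

**(U)** There is at most one law of $(\mathcal T,X)$ under which $\mathcal T$ is $\mathrm{UGW}(\rho)$ and $X$ is a system on $\mathcal T$ with drifts $b_v$.

We place such laws on the canonical space $(\{0,1\}\times\mathcal C)^{\mathbb V}$, with $\mathcal F_t=\sigma(\mathcal T,X[t])$. Stochastic integrals are adapted up to null sets. Brackets are limits of Riemann sums, so they are unaffected by the changes of filtration and measure below.

Given the law of $I$, the **reference law** $R$ of $(I,X)$ is defined as follows. Conditionally on $I$ the paths are independent. They have law $\mu$ for $v\in I$, and are constant with law $\lambda_0$ for $v\notin I$.

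A continuous adapted process $Z$ is **free** if $Z(0)\sim\lambda_0$ and $Z-Z(0)$ is a martingale with bracket $\int a(s,Z)\,ds$. By (A2), a free process has law $\mu$.

**Lemma 1 (conditioning on a free path).** *Let $Z$ be free, $s\le t$, and $\xi$ bounded and $\mathcal F_s$-measurable.*

*(a) $E[\xi\mid Z]=E[\xi\mid Z[s]]$. That is, $\mathcal F_s$ and $Z$ are conditionally independent given $Z[s]$.*

*(b) If $N$ is a continuous square-integrable martingale with $N_0=0$ and $\langle N,Z\rangle=0$, then $E[\xi(N_t-N_s)\mid Z]=0$.*

*(c) A driftless system on an a.s. finite set has law $R$.*

A system on a random tree $\mathcal T$ is **tame** if $|\beta_v|\le|b_v|$ for all $v$, and $g(t)=\sup_vE[\|X_v\|_t^2\mid\mathcal T]$ is a.s. finite for all $t$. In that case (A1)–(A3) and the Jensen and Doob inequalities give $g(t)\le C(1+\int_0^tg)$ on $[0,T]$. Since $g$ is finite, Gronwall's lemma applies, and with (A1) it gives

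$$
\sup_vE\Big[\|X_v\|_T^2+\sup_{t\le T}|b_v(t)|^2\,\Big|\,\mathcal T\Big]\le c_T. \tag{3.1}
$$

The constant $c_T$ depends only on $T,b,\sigma,\lambda_0$.

**Lemma 2 (weak existence).** *For any law of the tree, there is a tame system with drift $0$ at $o$ and drift $b_v$ at each $v\ne o$.*

**Lemma 3 (switching one drift).** *Let $Q$ be the law of a tame system. Fix a label $w$ that a.s. belongs to the tree, and a progressively measurable $\beta'_w$ with $|\beta'_w|\le|b_w|$. Then the stochastic exponential $L$ of $\int a^{-1}(s,X_w)(\beta'_w-\beta_w)\cdot dM_w$ is a martingale. Under the law $P$ given by $dP=L_t\,dQ$ on each $\mathcal F_t$, $X$ is a tame system with $\beta_w$ replaced by $\beta'_w$.*

For a drift $\beta$ and a path $x$, write
$$
\mathcal E_t(\beta,x)=\exp\Big(\int_0^ta^{-1}(s,x)\beta(s)\cdot dx(s)-\frac12\int_0^t\beta(s)\cdot a^{-1}(s,x)\beta(s)\,ds\Big).
$$

**Lemma 4 (likelihood).** *Let $X$ be a system on an a.s. finite set $I$, whose drifts are progressively measurable functions of $(I,X)$. Suppose $A_t=\sum_{v\in I}\int_0^t|\beta_v|^2ds$ is finite both a.s. and $R$-a.s. Then the law of $(I,X[t])$ has density $\prod_{v\in I}\mathcal E_t(\beta_v,X_v)$ with respect to $R$.*

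We quote one measurability fact [10, Proposition 5.1], applied to stopped paths. If $U$ is a continuous process in a Polish space and $E\int_0^T|\beta|\,dt<\infty$ for all $T$, then $E[\beta(t)\mid U[t]]=f(t,U)$ for some progressively measurable $f$. By truncation the same holds for any measurable $\beta\ge0$, allowing the value $\infty$.

**Lemma 5 (innovations).** *Let $X_v$ be a coordinate of a system, with drift $\beta$. Suppose it is adapted to a smaller filtration $\mathcal G$ generated by a continuous process. Let $\alpha$ be $\mathcal G$-progressive, with $\int_0^t|\alpha|\,ds<\infty$ a.s. for all $t$. If $E[|\beta(t)|\mid\mathcal G_t]<\infty$ and $\alpha(t)=E[\beta(t)\mid\mathcal G_t]$, then $X_v$ has drift $\alpha$ in $\mathcal G$.*

## 4. The marginal solves the local equation

### Step 1. One branch on a free root

Consider the random tree in which $o$ has the single child $1$, and all other vertices have independent $\hat\rho$ offspring numbers. Let $Q_1$ be the law of a system on this tree given by Lemma 2. Then $X_o$ is free. Choose a progressively measurable $\gamma$ with

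$$
\gamma_t(X_1,X_o)=E^{Q_1}\big[b_1(t)\,\big|\,X_1[t],X_o[t]\big]=E^{Q_1}\big[b_1(t)\,\big|\,X_1[t],X_o\big]. \tag{4.1}
$$

The second equality follows from Lemma 1(a).

Switch off the drift at vertex $1$ by Lemma 3, and apply Lemma 1(c) to the pair $(X_o,X_1)$. This shows that the $Q_1$-law of the pair is equivalent to $\mu\otimes\mu$ on every $[0,T]$. By Jensen's inequality and (3.1), $E^{Q_1}\int_0^T|\gamma_t(X_1,X_o)|^2dt<\infty$. Hence

$$
\int_0^T|\gamma_t(x,y)|^2dt<\infty\qquad\text{for }\mu\otimes\mu\text{-a.e. }(x,y). \tag{4.2}
$$

Redefine $\gamma_t(x,y)=b(t,x,\varnothing)$ whenever $y$ is constant on $[0,t]$. For $t>0$ such paths are $\mu$-null, so (4.1) and (4.2) still hold.

### Step 2. Glue $\kappa$ branches to the root

By the *branch* we mean the membership indicators and paths at all labels $1u$, $u\in\mathbb V$, including the label $1$. Let $K(x,\cdot)$ be its conditional law under $Q_1$ given $X_o=x$. For a bounded function $\xi$ of the branch up to time $s$, Lemma 1 gives the following, for $\mu$-a.e. $x$.

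- **(i)** $\int\xi\,dK(x,\cdot)$ depends only on $x[s]$. For $s=0$ it is constant, because the shape and initial values of the branch are independent of $X_o(0)$.
- **(ii)** $\int\xi\,(M_v(t)-M_v(s))\,dK(x,\cdot)=0$ for $t\ge s$ and each label $v$ of the branch.

Define a law $Q$ as follows. Draw $\kappa\sim\rho$ and $X_o\sim\mu$ independently. Given these, draw $\kappa$ independent branches from $K(X_o,\cdot)$ and place them at $1,\dots,\kappa$. Give all remaining labels independent constant paths with law $\lambda_0$.

**Claim.** *Under $Q$, $X$ is a tame system on a $\mathrm{UGW}(\rho)$ tree, with drift $0$ at $o$ and $b_v$ elsewhere.*

*Proof.* By (i) with $s=0$, the tree and the initial values have the required joint law. Now condition on $\kappa$. The root together with any one branch has the same law as under $Q_1$, and is independent of the shapes of the other branches. So the moment bound is inherited from $Q_1$.

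It suffices to test martingale identities against products $\xi=\xi_o\xi_1\cdots\xi_\kappa$, where $\xi_o$ is a bounded function of $X_o[s]$ and $\xi_k$ is a bounded function of branch $k$ up to time $s$. Write $\Delta$ for the increment over $[s,t]$. Given $X_o$, expectations factor over the branches.

By (i), $E^Q[\xi\mid X_o]$ is a function of $X_o[s]$, so $E^Q[\xi\,\Delta X_o]=0$. By (ii), $E^Q[\xi\,\Delta M_v]=0$ for $v\ne o$. By (ii) again, $E^Q[\xi\,\Delta M_u\Delta M_v^\top]=0$ when $u$ and $v$ lie in different branches.

Thus all the $M_v$ are martingales, and brackets between different branches vanish. Every other bracket involves only the root and at most one branch, so it is the same as under $Q_1$. ∎

Let $\mathcal H_t=\sigma(\kappa,\ X_v[t]:v\in\mathbb V_1)$. Since the branches are independent given $(\kappa,X_o)$, (4.1) gives $E^Q[b_k(t)\mid\mathcal H_t\vee\sigma(X_o)]=\gamma_t(X_k,X_o)$ on $\{k\le\kappa\}$. The right side is $\mathcal H_t$-measurable, so

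$$
E^Q[b_k(t)\mid\mathcal H_t]=\gamma_t(X_k,X_o)\qquad\text{on }\{k\le\kappa\}. \tag{4.3}
$$

### Step 3. Switch on the root's drift

By Lemma 3, the formula
$$dP=\mathcal E_t(b_o,X_o)\,dQ\quad\text{on }\mathcal F_t$$
defines a tame system on a $\mathrm{UGW}(\rho)$ tree with drift $b_v$ at every vertex. By (U), $P$ is the law of the solution of (2.1).

The densities of $P$ and $P^e$ with respect to $Q$ on $\mathcal F_t$ are $\mathcal H_t$-measurable. Also, $b_k(t)$ is $\mathcal F_t$-measurable, and it is integrable under all three laws by (3.1). Therefore **(4.3) also holds under $P$ and under $P^e$**.

Under $Q$, and hence under $P$, the law of $(X_o,X_k)$ given $\{k\le\kappa\}$ is equivalent to $\mu\otimes\mu$ on each $[0,T]$. So (4.2) gives (L3).

By (4.3) and Lemma 5, under $P$ the family $(X_v)_{v\in\mathbb V_1}$ is a system on $\{o,1,\dots,\kappa\}$ in the filtration $\mathcal H$, with drifts $b_o$ and $\gamma(X_k,X_o)$. This is (L1).

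### Step 4. Flip the edge

Under $P^e$, the root has a $\hat\rho$-distributed number of children other than $1$. So $\mathcal T$ consists of two independent Galton–Watson trees with offspring law $\hat\rho$, rooted at $o$ and $1$ and joined by an edge. Exchanging these two trees and relabelling gives a tree with the same law. The new tree is isomorphic to $\mathcal T$ by a map that swaps $o$ and $1$.

Given the tree, $X$ has the same law under $P^e$ as under $P$. A graph isomorphism carries solutions of (2.1) to solutions, so by (A4) it preserves their law. Hence
$$
(X_o,X_1,b_o)\overset{d}{=}(X_1,X_o,b_1)\qquad\text{under }P^e.
$$
By (4.3) under $P^e$ and the tower property,
$$E^{P^e}[b_1(t)\mid X_o[t],X_1[t]]=\gamma_t(X_1,X_o).$$
The symmetry turns this into (2.2), with $Y=X$.

Finally, adjoin at time $0$ a variable $\hat C\sim\hat\rho$ independent of everything else. Then (2.2) is (L2) on $\{\kappa\ge1\}$. On $\{\kappa=0\}$ the path $X_1$ is constant, so (L2) holds by the redefinition in Step 1. The Brownian motions in (L1) are independent of the time-zero $\sigma$-field, so the independence requirements hold too. This proves the first assertion of the theorem. ∎

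## 5. Uniqueness

Let $(Y,\gamma)$ be any weak solution of the local equation, and now let $P$ denote its underlying probability. Put
$$
z_t(x,y)=\mathcal E_t\big(\gamma(x,y),x\big),\qquad
\ell_t(x;y_1,\dots,y_k)=\mathcal E_t\big(b(\cdot,x,(y_1,\dots,y_k)),x\big).
$$
By (L3) and (A1), these are defined, positive and finite almost everywhere for the relevant powers of $\mu$.

### Step 1. The law of one edge, computed twice

By (L1), (L3) and Lemma 4, the law of $(\kappa,Y[t])$ has density

$$
\ell_t(y_o;y_1,\dots,y_\kappa)\prod_{k=1}^{\kappa}z_t(y_k,y_o) \tag{5.1}
$$

with respect to the reference law. The variable $\hat C$ is $\mathcal F_0$-measurable and independent of $(\kappa,Y(0))$, so the same argument gives the same law conditionally on each value of $\hat C$. Thus $\hat C$ is independent of $(\kappa,Y)$, and (2.2) holds.

The density $\kappa/m$ is $\mathcal F_0$-measurable and independent of $Y(0)$, so $Y$ is still a system with the same drifts under $P^e$. By (2.2), (L3) and Lemma 5, under $P^e$ the pair $(Y_o,Y_1)$ has drifts $\gamma(Y_o,Y_1)$ and $\gamma(Y_1,Y_o)$ in its own filtration. By Lemma 4, its law up to time $t$ has $\mu\otimes\mu$-density
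$$z_t(x,y)\,z_t(y,x).$$

We can also compute this density from (5.1). Set $(y_o,y_1)=(x,y)$, integrate out $y_2,\dots,y_\kappa$, and average over $\kappa-1\sim\hat\rho$. Comparing the two expressions and cancelling $z_t(y,x)$ gives the *cavity equation*: for $\mu\otimes\mu$-a.e. $(x,y)$,

$$
z_t(x,y)=\sum_{j\ge0}\hat\rho(j)\int\ell_t(x;y,w_1,\dots,w_j)\prod_{i=1}^jz_t(w_i,x)\,\mu(dw_i). \tag{5.2}
$$

### Step 2. Extend to the whole tree

Let $R$ be the reference law on a $\mathrm{UGW}(\rho)$ tree. For $n\ge1$, let $\mathcal G^n_t=\sigma(1_{\{v\in\mathcal T\}},X_v[t]:|v|\le n)$, and put

$$
D^n_t=\prod_{v\in\mathcal T,\ |v|<n}\ell_t(X_v;X_{N_v})\prod_{v\in\mathcal T,\ |v|=n}z_t(X_v,X_{v^-}). \tag{5.3}
$$

Both products are finite, and $D^1_t$ is (5.1). To pass from $D^n_t$ to $D^{n+1}_t$, one replaces each factor $z_t(X_v,X_{v^-})$ by
$$\ell_t(X_v;X_{N_v})\prod_{i=1}^{c_v}z_t(X_{vi},X_v).$$
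Under $R$, given $\mathcal G^n_t$, the vertices of generation $n$ have independent $\hat\rho$ offspring numbers, and their children have independent paths with law $\mu$. So (5.2) gives
$$E^R[D^{n+1}_t\mid\mathcal G^n_t]=D^n_t.$$
In particular, $E^RD^n_t=1$ for all $n$ and $t$. As a process in $t$, $D^n$ is a stochastic exponential. Having constant mean, it is a $\mathcal G^n$-martingale.

The laws $D^n_t\,dR$ on $\mathcal G^n_t$ are therefore consistent in both $n$ and $t$. By Kolmogorov's theorem they extend to a law $\bar P$ on the canonical space.

Since $D^n_0=1$, the tree and the initial values have the same joint law under $\bar P$ as under $R$. By Girsanov's theorem, the processes $X_v-X_v(0)-\int_0^\cdot b_v\,ds$ with $|v|<n$ are $\mathcal G^n$-martingales under $\bar P$, with the required brackets. The $\sigma$-fields $\mathcal G^n_s$ increase with $n$ and generate $\mathcal F_s$, so these processes are $\mathcal F$-martingales.

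By (U), $\bar P$ is the law of the solution of (2.1). By (5.1), its $\mathbb V_1$-marginal is the law of $Y$. This proves the second assertion of the theorem. ∎

## 6. Proofs of the routine lemmas

**Proof of Lemma 1.** Let $D$ be a probability density such that $Z$ is still free in its own filtration under $D\,dP$. Then $Z$ has law $\mu$ under both measures, so $E[D\mid Z]=1$. We use this twice.

(a) We may assume $1\le\xi\le2$. Take $D=\xi/E[\xi\mid Z[s]]$. This density preserves the law of $Z[s]$. Being $\mathcal F_s$-measurable, it also preserves the martingale property after time $s$. So $Z$ remains free in its own filtration, and $E[D\mid Z]=1$ is the claim.

(b) By stopping, we may assume $N$ is bounded. Take $D=1+\varepsilon\xi(N_t-N_s)$ with $\varepsilon>0$ small. The density process starts at $1$ and has zero bracket with $Z$. So $Z$ remains free by Girsanov's theorem, and again $E[D\mid Z]=1$ is the claim.

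(c) Condition on $I=\{v_1,\dots,v_n\}$. Part (b) says that $N$ remains a martingale in the filtration $\mathcal F_t\vee\sigma(Z)$. Applying this repeatedly, $X_{v_j}$ is free in $\mathcal F_t\vee\sigma(X_{v_1},\dots,X_{v_{j-1}})$. By (a) with $s=0$, its conditional law given $\mathcal F_0$ and the earlier paths is $\mu(\,\cdot\mid x(0)=X_{v_j}(0))$. Since the initial values are i.i.d., the joint law is $R$. ∎

**Proof of Lemma 2.** This is Skorokhod's existence argument. Take the tree, the initial values and the Brownian motions independent. Let $X^n$ be the Euler scheme in which the coefficients at time $s$ are evaluated on the paths stopped at $\lfloor ns\rfloor/n$.

Induction over the time steps shows that $\sup_vE[\|X^n_v\|_T^2\mid\mathcal T]$ is finite. The Gronwall argument for (3.1) then bounds it by $c_T$. So each coordinate has drift bounded in $L^2([0,T]\times\Omega)$ and a bounded diffusion coefficient, uniformly in $n$. Each coordinate is therefore tight, and so is $(\mathcal T,X^n)$ in the product topology.

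Pass to a convergent subsequence, and realize the convergence almost surely. The joint law of the tree and initial values does not depend on $n$. Each neighbourhood $N_v$ is eventually constant, because the children of $v$ form a finite initial segment.

By continuity of $b$ and $\sigma$ and dominated convergence, the martingales $M^n_v$ and their brackets converge to the required expressions. Their fourth moments are uniformly bounded. Hence the martingale identities for $M^n_v$ and $M^n_u(M^n_v)^\top-\langle M^n_u,M^n_v\rangle$, tested against bounded continuous functions of the past, pass to the limit. The conditional moment bound passes to the limit by Fatou's lemma, tested against nonnegative continuous functions of the tree. ∎

**Proof of Lemma 3.** Fix $T$. Put $\tau_n=T\wedge\inf\{t:L_t\ge n\}$ and $dP^n=L_{\tau_n}dQ$. By Girsanov's theorem, under $P^n$ the drift at $w$ is $\beta'_w$ before $\tau_n$ and $\beta_w$ afterwards.

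Since $L_{\tau_n}\le n$ and $P^n=Q$ on $\mathcal F_0$, this system is tame. So (3.1) holds under $P^n$, and
$$
E^Q[L_{\tau_n}\log L_{\tau_n}]=\tfrac12E^{P^n}\int_0^{\tau_n}|\sigma^{-1}(\beta'_w-\beta_w)|^2ds\le2\|\sigma^{-1}\|_\infty^2\,T c_T.
$$
Thus $(L_{\tau_n})_n$ is uniformly integrable, and $L$ is a martingale. Kolmogorov's theorem gives $P$, and Girsanov's theorem identifies its drifts. The conditional Fatou lemma gives
$$E^P[\|X_v\|_T^2\mid\mathcal T]\le\liminf_nE^{P^n}[\|X_v\|_T^2\mid\mathcal T]\le c_T,$$
so the system is tame under $P$. ∎

**Proof of Lemma 4.** Let $P$ be the underlying probability. Fix $n$ and put $\tau=t\wedge\inf\{s:A_s\ge n\}$. By the Novikov and Girsanov theorems,
$$dP'=\prod_{v\in I}\mathcal E_\tau(\beta_v,X_v)^{-1}\,dP$$
is a probability under which $X$ is a system with no drift up to time $\tau$.

Under $P'$, continue $X$ from time $\tau$ by the driftless Euler scheme. That is, let $X^j=X$ on $[0,\tau]$, and for $s>\tau$ evaluate $\sigma$ on the path stopped at $\tau\vee(\lfloor js\rfloor/j)$. As in Lemma 2, $(I,\tau,X,X^j)$ has a subsequential limit in law $(I,\tau,X,X')$, where $X'$ is a driftless system in the filtration generated by $(I,X')$. By Lemma 1(c), $(I,X')$ has law $R$. Moreover $X'=X$ on $[0,\tau]$, since this is a closed condition.

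It follows that the event $\{A_t<n\}$ is the same for $X$ and $X'$, and on this event $X[t]=X'[t]$. So the $P'$-law of $(I,X[t])$ agrees with $R$ on $\{A_t<n\}$. On that event $\tau=t$, and the $P$-law has the stated density. Now let $n\to\infty$. ∎

**Proof of Lemma 5.** Let $h_n(t)$ be a $\mathcal G$-progressive version of the indicator of $\{E[|\beta(t)|\mid\mathcal G_t]\le n\}$, and put
$$
N^n=\int_0^\cdot h_n\,(dX_v-\alpha\,ds)=\int_0^\cdot h_n\,dM_v+\int_0^\cdot h_n(\beta-\alpha)\,ds.
$$
The first expression shows that $N^n$ is $\mathcal G$-adapted, on approximating $h_n$ by simple $\mathcal G$-adapted processes. The second expression and Fubini's theorem show that it is a $\mathcal G$-martingale.

Its bracket at time $t$ is at most a constant times $t$, so $(N^n_t)_n$ is bounded in $L^2$. Since $h_n\uparrow1$ almost everywhere, $N^n_t$ converges in probability to $X_v(t)-X_v(0)-\int_0^t\alpha\,ds$. The limit is therefore a $\mathcal G$-martingale. ∎

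## References

1. D. Lacker, K. Ramanan and R. Wu, *Marginal dynamics of interacting diffusions on unimodular Galton–Watson trees*, Probab. Theory Related Fields 187 (2023). arXiv:2009.11667.
2. K. Hu, K. Ramanan and W. Salkeld, *A mimicking theorem for processes driven by fractional Brownian motion*, arXiv:2405.08803.
3. D. Lacker, K. Ramanan and R. Wu, *Marginal dynamics of probabilistic cellular automata on trees*, arXiv:2510.22533.
4. Y. Kanoria and A. Montanari, *Majority dynamics on trees and the dynamic cavity method*, Ann. Appl. Probab. 21 (2011). arXiv:0907.0449.
5. F. L. Metz and I. Pérez Castillo, *Dynamical cavity method for continuous-time complex systems on sparse random graphs*, arXiv:2606.08689.
6. T. Yamada and S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, J. Math. Kyoto Univ. 11 (1971).
7. J. Jacod and M. Yor, *Étude des solutions extrémales et représentation intégrale des solutions pour certains problèmes de martingales*, Z. Wahrsch. Verw. Gebiete 38 (1977).
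8. H. Föllmer, *On the global Markov property*, in *Quantum Fields – Algebras, Processes*, Springer, 1980.
9. A. Ganguly and K. Ramanan, *Interacting jump processes preserve semi-global Markov random fields on path space*, arXiv:2210.09253.
10. G. Brunick and S. Shreve, *Mimicking an Itô process by a solution of a stochastic differential equation*, Ann. Appl. Probab. 23 (2013), 1584–1628.
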